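# AN OPTIMAL ORACLE INEQUALITY FOR SQUARE-INTEGRABLE DENSITIES AND CHARACTERISTIC FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Several data-driven density estimators are known to mimic the best kernel with a monotone Fourier transform. Their oracle inequalities contain remainders of different sizes, and the smallest of these requires a bounded density. How small can the remainder be, and does boundedness matter? Let $R^*$ be the mean integrated squared error of the oracle for $n$ observations. We construct an estimator whose error is at most $R^*+Cn^{-1}(1+nR^*)^{1/3}$ for every square-integrable density on the line, where $C$ depends only on a bound for the $L_2$-norm. A lower bound shows that no estimator attains a remainder of smaller order, even for bounded densities. The inequality yields explicit rates of convergence to the sharp-minimax constants for Sobolev classes of any positive index and for infinitely differentiable classes. We also show that a blockwise oracle can be mimicked at a cost of $Cn^{-1}$ per block.

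## 1. Introduction

An oracle inequality compares an estimator with the best member of a family of procedures, chosen with knowledge of the underlying density. For kernel estimation under the mean integrated squared error (MISE), the subject goes back to Stone's theorem on cross-validation [18]. A natural large family consists of all kernels whose Fourier transforms are symmetric, take values in $[0,1]$ and do not increase on the positive half-line. It contains the Gaussian, sinc and Pinsker kernels with all bandwidths. Its best member is called the monotone oracle, and estimators that mimic it were proposed by Rigollet [15] and Dalelane [4].

Efromovich [6] proved an oracle inequality for the Efromovich–Pinsker (EP) blockwise estimator assuming only that the density is square integrable. From it he deduced sharp minimaxity over Sobolev classes of every positive index.

This article keeps that minimal assumption and finds the optimal order of the remainder for the monotone oracle. If the oracle's MISE is $W/n$, the price of adaptation is of order $W^{1/3}/n$. The best earlier bound known to us is $W^{1/2}/n$ times a power of $\ln n$, for bounded densities [4]. We are not aware of an earlier lower bound.

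Section 2 reviews the results to be improved. The estimator is defined in Section 3, and Section 4 states the oracle inequality and the lower bound. Section 5 treats minimaxity and Section 6 the blockwise oracle. Section 7 is a discussion. Proofs are given in Section 8, apart from moment inequalities, which are proved in the Appendix.

Throughout, $\|\cdot\|$ and $\|\cdot\|_4$ are the $L_2$- and $L_4$-norms on the line, $\|Z\|_{(p)}:=(E|Z|^p)^{1/p}$, and $d\ge1$ is a bound for $\|f\|^2$. Unless stated otherwise, constants $C$ depend only on $d$ and on the order of a moment. We write $a\lesssim b$ for $a\le Cb$.

## 2. Review of relevant results

Let $X_1,\dots,X_n$, $n\ge2$, be i.i.d. with density $f\in L_2$ and characteristic function $h$. We index a frequency $u$ by $t=|u|/\pi$. For a function $\lambda$ on $[0,\infty)$, $\lambda g$ denotes the result of multiplying the Fourier transform of $g$ by $\lambda(|u|/\pi)$. For an interval $I$ we put $g_I:=\mathbf 1_Ig$. Thus $g_I=K_I*g$, where
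$$K_I(x):=\int_I\cos(\pi tx)\,dt,\qquad K_I(0)=\|K_I\|^2=|I|.$$

Applying $\lambda$ to the empirical measure gives a kernel estimator with MISE
$$R(\lambda,f)=\int_0^\infty\big[(1-\lambda(t))^2|h(\pi t)|^2+n^{-1}\lambda^2(t)(1-|h(\pi t)|^2)\big]dt. \tag{2.1}$$
The risk $R^*=R_n^*(f)$ of the monotone oracle is the infimum of (2.1) over all nonincreasing square-integrable $\lambda:[0,\infty)\to[0,1]$.

The main inequality of [6], Theorem 4.1, concerns a block of length $L$ with oracle weight $\mu$. The oracle's risk on the block is about $L\mu/n$. Whatever the threshold, the remainder there is at least of order $L^{3/4}\mu/n$.

Rigollet [15] obtained an asymptotically exact monotone oracle inequality by the blockwise Stein method. For bounded densities, Rigollet and Tsybakov [16] mimic the best bandwidth of a given kernel, with factor $1+C/\ln n$ and additive term $C\ln^3(n)/n$. Also for bounded densities, Dalelane [4] showed that cross-validation over monotone $\lambda$ has excess risk
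$$O(n^{-\delta})R^*+O(n^{\delta-1}\ln^{5/2}n),\qquad\delta>0.$$
At best this is of order $n^{-1}(nR^*)^{1/2}\ln^{5/4}n$.

More is known for Gaussian models, where we quote remainders in units of the noise variance. For a totally ordered family of smoothers, Kneip's square-root remainder [11] was reduced to a constant by Bellec and Yang [1]. Monotone filters, however, are not totally ordered. For them, remainders of order $p^{1/2}$ in dimension $p$ appear in [2, 13]. Ghosh, Ignatiadis, Koehler and Lee [7] obtain $p^{1/3}$, up to logarithms, for isotonic classes of shrinkage rules. The last two bounds involve the ambient dimension, which in our problem is infinite.

## 3. Density and characteristic function estimators

Let $y$ be $\sqrt n$ times the empirical measure, $\theta:=\sqrt nf$ and $\xi:=y-\theta$. In particular $y_I=n^{-1/2}\sum_lK_I(\cdot-X_l)$. The estimator is built in two stages and does not use $d$.

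*First stage: an average of sinc-kernel estimators.* For $s\in(0,1)$ put $N=N(s):=\lfloor sn\rfloor$. If $N<2$, set $\hat a(s):=0$. Otherwise let $\hat a(s)$ be the smallest maximizer over $a\in[0,N(N-1)]$ of
$$\hat A_s(a):=\frac{sn}{N(N-1)}\sum_{1\le i\ne j\le N}K_{[0,a]}(X_i-X_j)-(1-s)a-a^{3/5}. \tag{3.1}$$
Define the monotone functions
$$\hat\lambda(t):=\int_0^1\mathbf 1\{\hat a(s)>t\}\,ds,\qquad\hat w:=1-\hat\lambda,\qquad\hat g:=1-\hat w^{1/2}.$$
The preliminary estimate of $\theta$ is $\hat\lambda y$.

*Second stage: a correction of the residual.* For $T=1,2,4,\dots$ and $m=8,16,32,\dots$, divide the band $[T,2T)$ into $m$ blocks $B$ of length $L=T/m$. Put
$$\kappa:=(1+L/n)^{1/2},\qquad c_T(m):=m\kappa,\qquad|r|_B:=(\kappa L)^{-1/2}\|r\|_4.$$
For a nonincreasing $g:[0,\infty)\to[0,1]$ put
$$q_T(g):=\int_{T/2}^Tg^2,\qquad v_B(g):=\frac1L\int_B[g(t-2L)-g(t+2L)]\,dt,\qquad\tau_B(g):=\kappa+(\kappa L)^{1/2}v_B(g).$$

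Call the band *active* if $q_T(\hat g)\ge1$. Only finitely many bands are active. Let $\hat m_T$ be the smallest $m$ with $m^2c_T(m)\ge q_T(\hat g)$. On each of the $\hat m_T$ blocks of an active band, let $r_B$ minimize the strictly convex functional
$$\|r-\hat wy_B\|^2+\tau_B(\hat g)|r|_B^4 \tag{3.2}$$
over real $r\in L_2$ with spectrum in $B$, and set $\tilde\theta_B:=y_B-r_B$. At all other frequencies let $\tilde\theta$ agree with $\hat\lambda y$.

The density estimator is $\tilde f:=n^{-1/2}\tilde\theta$. The characteristic function estimator $\tilde h$ is its Fourier transform.

## 4. Oracle inequality and its optimality

**THEOREM 4.1.** *For every $d\ge1$ there is a constant $C$ such that, for all $n\ge2$ and all densities with $\|f\|^2\le d$,*
$$E\|\tilde f-f\|^2\le R_n^*(f)+Cn^{-1}\big(1+nR_n^*(f)\big)^{1/3}. \tag{4.1}$$

**THEOREM 4.2.** *There are absolute constants $c,W_0>0$ such that, whenever $W_0\le W\le n^{1/3}$,*
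$$\inf_{\check f}\ \sup_{f:\ \sup f\le2,\ nR_n^*(f)\le W}\big[E\|\check f-f\|^2-R_n^*(f)\big]\ge cn^{-1}W^{1/3},$$
*where the infimum is over all estimators.*

Thus the cube root in (4.1) cannot be replaced by any function of smaller order. In the range of Theorem 4.2, the minimax price of adaptation has the same order for bounded and for square-integrable densities. By Plancherel's identity both theorems hold for characteristic functions, with all risks multiplied by $2\pi$.

**REMARK 4.1.** If $h$ does not have compact support, then (2.1) gives $nR_n^*\to\infty$. For every such $f\in L_2$ the ratio of the MISE to $R^*_n$ is therefore at most $1+O((nR_n^*)^{-2/3})$. Since (4.1) contains no logarithm, this holds however slowly $nR_n^*$ grows.

## 5. Sharp minimaxity

We use the classes of [6]. The Sobolev class $\mathcal S(\alpha,Q)$ and the class $\mathcal A(r,\gamma,Q)$ are defined, respectively, by
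$$\pi^{-1}\int_0^\infty(1+u^{2\alpha})|h(u)|^2du\le Q,\qquad\pi^{-1}\int_0^\infty e^{2\gamma u^r}|h(u)|^2du\le Q.$$
The Pinsker constant is
$$P(\alpha,Q):=(2\alpha+1)[\pi(2\alpha+1)(\alpha+1)/\alpha]^{-2\alpha/(2\alpha+1)}Q^{1/(2\alpha+1)}.$$

**COROLLARY 5.1.** *For all $\alpha,\gamma,Q>0$, $r\in(0,2]$ and $n\ge2$, with $C$ depending on the class,*
$$\sup_{\mathcal S(\alpha,Q)}E\|\tilde f-f\|^2\le P(\alpha,Q)\,n^{-2\alpha/(2\alpha+1)}\big[1+Cn^{-2/(6\alpha+3)}\big],$$
$$\sup_{\mathcal A(r,\gamma,Q)}E\|\tilde f-f\|^2\le\frac1{\pi n}\Big(\frac{\ln n}{2\gamma}\Big)^{1/r}\big[1+C(\ln n)^{-2/(3r)}\big].$$
*If $h$ vanishes outside $[-U,U]$ and $\|f\|^2\le d$, the MISE is at most $U/(\pi n)+C(d)(1+U)^{1/3}/n$.*

The leading terms are the minimax risks in Theorems 5.1–5.3 of [6], where no rates are given for the remainders.

## 6. Blockwise oracle

A blockwise oracle need not be monotone, so we treat it separately. Fix an interval $B$ of length $L$ and a threshold $\varepsilon$. The oracle weight is $\mu:=\|\theta_B\|^2/(\|\theta_B\|^2+L)$. The EP weight is $1-L/\|y_B\|^2$ on the event $F:=\{\|y_B\|^2\ge(1+\varepsilon)L\}$ and zero otherwise.

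Put $\bar\theta_B:=(y_B-r_B)\mathbf 1_F$, where $r_B$ minimizes (3.2) with $\hat w$ replaced by $L/\|y_B\|^2$ and $\tau_B(\hat g)$ by 1.

**THEOREM 6.1.** *If $\|f\|^2\le d$, $1\le L\le n$ and $L^{-1/2}\le\varepsilon\le1$, then*
$$E\|\bar\theta_B-\theta_B\|^2\le L\mu+C\big[L\min(\mu,\varepsilon)^2+\Pr(F)^{1/2}\big].$$
*In particular, for $\varepsilon=L^{-1/2}$ the risk is at most $L\mu+C$.*

The oracle's own risk is $L\mu-\mu^2\|f_B\|^2$. So on a block with $\mu$ bounded away from zero, a remainder of order at least $L^{3/4}$ in [6] becomes a constant. On blocks with a very weak signal, $\Pr(F)$ can be bounded by the exponential inequality (8.5) of [6].

## 7. Discussion

7.1. *The role of the two stages.* The first stage recovers a monotone filter from its level sets. This is the switching device of isotonic estimation [10]. The link between monotone shrinkage and isotonic regression is also known [2, 3, 13].

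For unbounded $f$ the difficulty is the linear statistic $\langle\theta_I,\xi_I\rangle$, whose variance need not be $O(\|\theta_I\|^2)$. It is $O(\|\theta_I\|_4^2)$, and when this norm is large the second stage gains enough to offset the loss. The subsamples in (3.1) weaken the dependence between the cutoffs and the noise at frequencies where the signal is strong.

7.2. *Limitations.* The constants have not been evaluated. Theorem 4.2 is proved only for $W\le n^{1/3}$. It concerns the comparison with the oracle and does not assert that the second-order terms in Corollary 5.1 are minimax. For a fixed bounded spectrum we obtain the parametric rate but not the exact constant.

## 8. Proofs

Define measures on $[0,\infty)$ by
$$\Theta(I):=\|\theta_I\|^2,\qquad M(I):=\Theta(I)+|I|,\qquad Y(I):=\|y_I\|^2,\qquad\Pi[0,a]:=a^{3/5}.$$
Let $\bar K_I(x,x'):=K_I(x-x')-f_I(x)-f_I(x')+\|f_I\|^2$ and
$$G_N(I):=\sum_{i\le N}\big(f_I(X_i)-\|f_I\|^2\big),\qquad H_N(I):=\frac1{N-1}\sum_{i\ne j\le N}\bar K_I(X_i,X_j).$$
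Put $A_s(a):=s\Theta[0,a]-(1-s)a=sM[0,a]-a$. Hoeffding's decomposition gives
$$\langle y_I,\theta\rangle=(\Theta+G_n)(I),\qquad Y(I)=|I|+(1-n^{-1})(\Theta+2G_n+H_n)(I), \tag{8.1}$$
$$\hat A_s(a)=A_s(a)-\Pi[0,a]+(sn/N)(2G_N+H_N)[0,a]. \tag{8.2}$$

**LEMMA 8.1.** *Let $I$ be a bounded interval and $p\ge2$.*

(a) *For $g\in L_2$ we have $\|g_I\|_4\le|I|^{1/4}\|g_I\|$. If $\psi\ge0$ is monotone on an interval $J\subset I$, then $\|\psi g_J\|_4\lesssim(\sup_J\psi)\|g_I\|_4$.*

(b) *The variables $|I|^{-1/2}\|\xi_I\|$ and $|\xi_I|_I$ have $p$th moments at most $C$.*

(c) *If $2\le N\le n$ and $|I|\le N^2$, then, with the supremum over subintervals,*
$$\Big\|\sup_{J\subset I}\big(|G_N(J)|+|H_N(J)|\big)\Big\|_{(p)}\lesssim|I|^{1/2}+(N/n)^{1/2}\|\theta_I\|_4.$$

We also use the standard inequality for a proximal map. By strong convexity, the value of (3.2) at $\xi_B$ exceeds its minimum by at least $\|\xi_B-r_B\|^2$. With $\hat\tau_B:=\tau_B(\hat g)$, this reads
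$$\|\tilde\theta_B-\theta_B\|^2\le\|\hat\lambda y_B-\theta_B\|^2+\hat\tau_B|\xi_B|_B^4-\big[\hat\tau_B|r_B|_B^4+\|r_B-\hat wy_B\|^2\big]. \tag{8.3}$$

### Proof of Theorem 4.1

*Step 1. The oracle.* Put $\rho(\lambda):=\int(1-\lambda)^2d\Theta+\int\lambda^2dt$. By (2.1),
$$\rho(\lambda)-d\le nR(\lambda,f)\le\rho(\lambda).$$
Suppose that $\lambda(t)=\int_0^1\mathbf 1\{a(s)>t\}ds$. Then
$$\lambda^2(t)\le\int_0^12(1-s)\mathbf 1\{a(s)>t\}\,ds,\qquad\rho(\lambda)\le\|\theta\|^2-2\int_0^1A_s(a(s))\,ds. \tag{8.4}$$
The first inequality holds because $1-s$ decreases, and it implies the second. Both are equalities if $a(\cdot)$ is nondecreasing, and every monotone $\lambda$ has such a representation.

Let $a^*(s)$ be the largest maximizer of $A_s$, and put $D_s(a):=A_s(a^*(s))-A_s(a)$. Let $1/w^*$ be the right derivative of the least concave majorant of $a\mapsto M[0,a]$. Then $w^*$ is nondecreasing with values in $(0,1]$. The function $A_s$ and its least concave majorant have the same maximum and the same largest maximizer. Hence
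$$a^*(s)=\inf\{t:w^*(t)>s\},\qquad D_s(a)\ge\Big|\int_{a^*(s)}^a|1-s/w^*(t)|\,dt\Big|. \tag{8.5}$$
By (8.4), $\lambda^*:=1-w^*$ minimizes $\rho$ over monotone filters. Put
$$\rho^*:=\rho(\lambda^*),\qquad g^*:=1-(w^*)^{1/2},\qquad W:=1+4\rho^*\lesssim n.$$
It suffices to prove that $E\|\tilde\theta-\theta\|^2\le\rho^*+CW^{1/3}$.

For $a=a^*(1/2)$ we have $a+\Theta(a,\infty)\le4\rho^*$. Thus $a^*(1/2)\le W$ and $\Theta(W,\infty)\le W$. Comparison with $A_s(W)$ now gives
$$D_s(a)\ge(1-s)a-2W,\qquad a^*(s)\le\frac{2W}{1-s},\qquad g^*(t)\le\lambda^*(t)\le\frac{2W}t. \tag{8.6}$$

Maximality of $a^*(s)$ gives $s\Theta(a^*(s),2T]\le2T(1-s)$. Letting $s\uparrow s_T:=w^*(T)$, we get $s_T\Theta[T,2T]\le2T\lambda^*(T)$. Therefore
$$\int_T^{2T}(w^*)^2d\Theta\le s_T^2\Theta[T,2T]+\int_{s_T}^14T(1-s)\,ds\le2T\lambda^*(T). \tag{8.7}$$

Set $\mathcal E:=2\int_0^1D_s(\hat a(s))\,ds$. Since $\lambda^*$ minimizes a quadratic functional over a convex set, (8.4) yields
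$$\mathcal E\ge\rho(\hat\lambda)-\rho^*\ge\int(\hat w-w^*)^2d\Theta.$$
For almost every $t$, the set of $s$ for which $t$ lies between $a^*(s)$ and $\hat a(s)$ has measure at least $|\hat w(t)-w^*(t)|$. By (8.5) and Fubini's theorem,
$$\mathcal E\ge\frac12\int\frac{(\hat w-w^*)^2}{w^*}\,dt\ge\frac12\int(\hat g-g^*)^2dt.$$
Consequently
$$\sum_Te_T\le7\mathcal E,\qquad\text{where }\ e_T:=\int_{T/2}^{3T}(\hat g-g^*)^2dt+\int_T^{2T}(\hat w-w^*)^2d\Theta. \tag{8.8}$$
Here and below $T$ runs over $1,2,4,\dots$.

*Step 2. Reduction to a single level $s$.* Let $\bar T$ be the power of two in $[W^{5/3},2W^{5/3})$, and let
$$b=b(s):=\min(a^*(s),\bar T,N(N-1)).$$
If $b=\bar T<a^*(s)$, then $D_s(b)\le W$ and $1-s\le2W/\bar T$. If $b=N(N-1)<a^*(s)$, then $D_s(b)\le nd$. In that case also $s(1-s)\le5d/n$, because $(1-s)a^*(s)\le snd$, while $N(N-1)\ge(sn)^2/5$ for $sn\ge2$. Hence
$$\int_0^1D_s(b(s))\,ds\lesssim W^{1/3}.$$

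Let $V(I)$ be the supremum in Lemma 8.1(c) for the interval $I\cap[0,N^2]$, with $V:=0$ if $N<2$. By parts (a) and (c) of that lemma,
$$\|V(I)\|_{(p)}\lesssim|I|^{1/2}+s^{1/2}\|\theta_I\|_4\le|I|^{1/2}+|I|^{1/4}(s\Theta(I))^{1/2}. \tag{8.9}$$
Let $J$ be the interval between $b$ and $\hat a=\hat a(s)$. Since $sn/N\le3/2$ for $N\ge2$, (8.2) gives
$$D_s(\hat a)\le D_s(b)+3V(J)+\Pi[0,b]-\Pi[0,\hat a]. \tag{8.10}$$

By the first inequality in (8.4),
$$\|\hat\lambda y-\theta\|^2\le\|\theta\|^2+2\int_0^1\big((1-s)Y-\Theta-G_n\big)[0,\hat a(s)]\,ds.$$
By (8.1), the integrand is at most $-A_s(\hat a)+(\beta_1G_n+\beta_2H_n)[0,\hat a]$, where $\beta_1,\beta_2\in[-1,1]$ are nonrandom.

Condition on $X_1,\dots,X_N$, which determine $\hat a$. This replaces $G_n$ by $G_N$ and $H_n$ by $(N-1)(n-1)^{-1}H_N$. Both have mean zero on the nonrandom interval $[0,b]$. So the expected integrand is at most $E[-A_s(\hat a)+V(J)]$.

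Now write $D_s=3D_s-2D_s$ and apply (8.10) to the first term. We obtain
$$E\|\hat\lambda y-\theta\|^2\le\rho^*+CW^{1/3}+2\int_0^1E\Psi_s\,ds-E\mathcal E, \tag{8.11}$$
where
$$\Psi_s:=10V(J)+3\Pi[0,b]-3\Pi[0,\hat a]-D_s(\hat a).$$

Put $a_0:=a^*(s/2)$, and note that $a_0\le\min(a^*(s),\bar T)$. Let $J_1,J_2,J_3$ be the intersections of $J$ with $[0,a_0]$, $(a_0,\bar T)$ and $[\bar T,\infty)$. The definition of $b$ has three consequences, up to endpoints:

- $J_1$ is empty unless $\hat a<a_0$, and then $J_1\subset[\hat a,a_0]$.
- $J_2$ lies between $a^*(s)$ and $\hat a$.
- $J_3$ is empty unless $\hat a>\bar T$, and then $J_3=[\bar T,\hat a]$.

We have $\Psi_s\le\Psi^{(1)}+\Psi^{(2)}+\Psi^{(3)}$, where
$$\Psi^{(i)}:=10V(J_i)\pm3\Pi(J_i)-D_s(\hat a)/3$$
and the minus sign is taken only for $i=3$.

*Step 3. Low and high frequencies.* For $a\le a_0$ let $\chi(a):=(s/2)M(a,a_0]$. Since $a_0$ maximizes $A_{s/2}$, we have $a_0-a\le\chi(a)$. Hence $D_s(a)\ge A_s(a_0)-A_s(a)\ge\chi(a)$.

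For $z=1,2,4,\dots$ let $I_z:=\{a\le a_0:\chi(a)\le z\}$. Then $|I_z|\le z$ and $s\Theta(I_z)\le2z$. By (8.9), the variable $S_z:=10V(I_z)+3\Pi(I_z)$ satisfies $\|S_z\|_{(8)}\lesssim z^{3/4}$. Since $E(S-u)_+\le u^{1-p}E|S|^p$ for $u>0$,
$$E\Psi^{(1)}\le ES_1+\sum_{z\ge2}E(S_z-z/6)_+\lesssim1+\sum_zz^{6-7}\lesssim1.$$

For $T\ge\bar T$, (8.9) gives
$$\|V([W,2T])\|_{(p)}\lesssim T^{1/2}+T^{1/4}W^{1/2}\lesssim T^{11/20}.$$
Suppose that $\hat a\in(T,2T]$. Then $3\Pi(J_3)\ge3T^{3/5}-6W$. If in addition $1-s\ge20W/\bar T$, then $D_s(\hat a)/3\ge6W$ by (8.6). Therefore
$$\Psi^{(3)}\le6W\,\mathbf 1\{1-s<20W/\bar T\}+\sum_{T\ge\bar T}\big(10V([W,2T])-3T^{3/5}\big)_+.$$
Taking $p=20$, we get $\int_0^1E\Psi^{(3)}ds\lesssim W^{1/3}$.

The same moment bound shows that remote bands are rarely active. Let $\hat a\in(T,2T]$ with $T\ge16\bar T$. Then $\hat A_s(\hat a)\ge\hat A_s(W)$, which implies
$$3V([W,2T])\ge T^{3/5}-2W\ge T^{3/5}/2.$$
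With $p=80$, this event has probability at most $CT^{-4}$. Hence $E\hat\lambda(T)\lesssim T^{-4}$ for $T\ge16\bar T$. Let $\mathbf 1_T$ be the indicator that $[T,2T)$ is active. Since $q_T(\hat g)\le T\hat\lambda(T/2)$,
$$E\mathbf 1_T\lesssim T^{-3},\qquad T\ge32\bar T. \tag{8.12}$$

*Step 4. Intermediate frequencies.* Let $T_0=T_0(d)$ be a power of two, to be chosen in Lemma 8.2. Maximality of $a_0$ gives $s\Theta(a_0,T_0]\le2T_0$. By (8.9), the part of $J_2$ below $T_0$ contributes at most $CT_0$ to $E\Psi^{(2)}$.

Divide each band with $T_0\le T<\bar T$ into an arbitrary *nonrandom* number $m_T\in\{8,16,\dots\}$ of blocks. For a block $B$, let $w_-$ and $w_+$ be the infimum and supremum of $w^*$ over $(B-L)\cup B\cup(B+L)$. Put
$$\delta_B(s):=(1-s/w_-)_++(s/w_+-1)_+.$$

Suppose that $B$ meets $J_2$. If $s<w_-$, the interval between $a^*(s)$ and $\hat a$ contains $B-L$. If $s>w_+$, it contains $B+L$. Each point lies in at most six of the intervals $B\pm L$. So (8.5) gives
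$$D_s(\hat a)\ge\frac16\sum_{B\text{ meets }J_2}L\delta_B(s).$$
With $S_B:=10V(B\cap(a_0,\infty))+3\Pi(B)$, it follows that
$$E\Psi^{(2)}\le CT_0+\sum_BE\big(S_B-L\delta_B(s)/18\big)_+.$$

On $B\cap(a_0,\infty)$ the function $1/w^*$ is monotone and at most $2/\max(s,w_-)$. By (8.9) and Lemma 8.1(a),
$$\|S_B\|_{(3)}\lesssim\sigma(s):=z_B\Big(\frac L{\max(s,w_-)}\Big)^{1/2},\qquad z_B:=1+\frac{\Pi(B)+\|w^*\theta_B\|_4}{L^{1/2}}.$$
The term for $B$ is thus at most $C\min\big(\sigma,\sigma^3(L\delta_B)^{-2}\big)$.

Its integral over $s\in[w_-,w_+]$ is at most
$$Cz_BL^{1/2}(w_+^{1/2}-w_-^{1/2})\le Cz_BL^{1/2}v_B(g^*).$$
For $s<w_-$ and for $s>w_+$, substitute $u=\delta_B(s)$ and use
$$\int_0^\infty\min\big(\sigma,\sigma^3(Lu)^{-2}\big)du=2\sigma^2/L$$
with $\sigma=\sigma(w_-)$ and $\sigma=\sigma(w_+)$, respectively. Each of these two ranges contributes at most $Cz_B^2$.

Define the nonrandom quantity
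$$\Lambda_T(m):=\sum_B\big(z_B^2+z_BL^{1/2}v_B(g^*)\big),$$
where the sum is over the $m$ blocks of $[T,2T)$. We have proved that
$$2\int_0^1E\Psi_s\,ds\le CW^{1/3}+CT_0+C_1\sum_{T_0\le T<\bar T}\Lambda_T(m_T), \tag{8.13}$$
with $C_1$ independent of $T_0$. The left side is a number, and the inequality holds for every sequence $(m_T)$. We may therefore substitute $m_T=\hat m_T$.

*Step 5. The second stage.* With sums over the $\hat m_T$ blocks, put
$$U_T:=\sum_B\hat\tau_B(1+|\xi_B|_B^4),\qquad\Gamma_T:=\sum_B\big(\hat\tau_B|r_B|_B^4+\|r_B-\hat wy_B\|^2\big).$$
The second quantity is needed only for active bands. Let $m_T^*$ be defined like $\hat m_T$, with $g^*$ in place of $\hat g$.

**LEMMA 8.2.** (a) *There is $T_0=T_0(d)$ such that for $T\ge T_0$*
$$C_1\Lambda_T(\hat m_T)\le e_T/14+CT^{1/5}+\mathbf 1_T(\Gamma_T+CU_T).$$

(b) *For every $\eta>0$ and every $T$ we have $U_T\le\eta e_T+Z_T$, where $Z_T\ge0$ and $\|Z_T\|_{(2)}\le C(\eta,d)\,c_T(m_T^*)$.*

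The lemma is proved below. Combine it, for a small $\eta$, with (8.3), (8.11) and (8.13). The gains $\Gamma_T$ in (8.3) offset those in part (a). By (8.8), the term $-E\mathcal E$ absorbs $E\sum_Te_T/7$. What remains is
$$E\|\tilde\theta-\theta\|^2\le\rho^*+CW^{1/3}+C\sum_{T<\bar T}T^{1/5}+C\sum_Tc_T(m_T^*)(E\mathbf 1_T)^{1/2}. \tag{8.14}$$

Since $c_T(m)=(m^2+mT/n)^{1/2}$, we have
$$2^{1/2}\le c_T(2m)/c_T(m)\le2. \tag{8.15}$$
Write $q^*:=q_T(g^*)$. Either $m_T^*=8$, or $(m_T^*)^2c_T(m_T^*)\le8q^*$. It follows that
$$c_T(m_T^*)\lesssim1+(T/n)^{1/2}+(q^*)^{1/3}+(T/n)^{2/5}(q^*)^{1/5}.$$
By (8.6), $q^*\lesssim\min(T,W^2/T)$.

For $T<32\bar T$ we have $T^{3/5}\lesssim W\lesssim n$, and hence
$$c_T(m_T^*)\lesssim T^{1/5}+\min(T,W^2/T)^{1/3}.$$
These bounds form geometric series with sum $O(W^{1/3})$. For $T\ge32\bar T$ use $c_T(m_T^*)\lesssim T^{1/2}$ and (8.12). So the right side of (8.14) is at most $\rho^*+CW^{1/3}$. □

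### Proof of Lemma 8.2

We drop the index $T$ and write $\hat q=q(\hat g)$, $\tau_B^*=\tau_B(g^*)$ and $\hat c=c(\hat m)$. Constants may depend on a small number $\eta>0$.

By telescoping, $\sum_Bv_B(g^*)\le4g^*(3T/4)\le8(q^*/T)^{1/2}$. By the triangle inequality, $|\hat q^{1/2}-(q^*)^{1/2}|\le e^{1/2}$. Together with the Cauchy–Schwarz inequality, these give for $m=\hat m$
$$\frac{(q^*)^{1/2}}{\hat m}\le\hat c^{1/2}+e^{1/2},\qquad\sum_B\tau_B^*\lesssim\hat c+(\hat ce)^{1/2},\qquad\sum_B(\tau_B^*-\hat\tau_B)^2\le4\kappa e. \tag{8.16}$$
Note also that $\Pi(B)\le T^{-2/5}L$.

(a) Suppose first that the band is not active. Then $\hat m=8$ and $q^*\le2+2e$. By Lemma 8.1(a), (8.7) and $\lambda^*\le2g^*$,
$$L^{-1}\|w^*\theta_B\|_4^2\lesssim T^{1/2}\lambda^*(T)\lesssim(q^*)^{1/2}.$$
Thus $z_B\lesssim T^{1/10}+(q^*)^{1/4}$, while $L^{1/2}v_B(g^*)\lesssim(q^*)^{1/2}$. Young's inequality gives $C_1\Lambda(8)\le q^*/28+CT^{1/5}$, which suffices.

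Now let the band be active, and put $x_B:=|w^*\theta_B|_B$. Then
$$\Lambda(\hat m)\lesssim T^{1/5}+T^{1/10}(q^*)^{1/2}/\hat m+\sum_B\big[\kappa x_B^2+\tau_B^*(1+x_B)\big].$$
Using (8.16), Young's inequality and $\kappa\le\hat\tau_B$, we get
$$C_1\Lambda(\hat m)\le\eta e+CT^{1/5}+C\sum_B\big[\kappa x_B^2+\hat\tau_B(1+x_B)\big]. \tag{8.17}$$

Apply Lemma 8.1(a) to the identity
$$w^*\theta_B=r_B-(r_B-\hat wy_B)-\hat w\xi_B+(w^*-\hat w)\theta_B.$$
With $\Delta_B:=\|r_B-\hat wy_B\|+\|(w^*-\hat w)\theta_B\|$, this gives
$$x_B\le|r_B|_B+C|\xi_B|_B+\kappa^{-1/2}L^{-1/4}\Delta_B. \tag{8.18}$$

Either $\hat m=8$ or $(\hat m/2)^3\le\hat q\le T$. So $L\ge T^{2/3}/8$, and we may assume that $L\ge1$. Since $v_B\le1$, we have $\hat\tau_B\le2\kappa L^{1/2}$. Therefore
$$C\hat\tau_B\kappa^{-1/2}L^{-1/4}\Delta_B\le\eta\Delta_B^2+C'\hat\tau_B.$$
Insert (8.18) into (8.17) and use $C(x+x^2)\le x^4+C'$. The contribution of $B$ is then at most
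$$\hat\tau_B|r_B|_B^4+C\hat\tau_B(1+|\xi_B|_B^4)+(\eta+CL^{-1/2})\Delta_B^2.$$
Finally, $\sum_B\Delta_B^2\le2\sum_B\|r_B-\hat wy_B\|^2+2e$. Take $\eta=1/70$, and then take $T_0$ so large that $CL^{-1/2}\le\eta$. This proves (a).

(b) Put $\zeta_B:=1+|\xi_B|_B^4$. For the partition into $m$ blocks let
$$\bar\zeta_m:=\sum_B\tau_B^*\zeta_B^2\Big/\sum_B\tau_B^*\ge1.$$
The weights are nonrandom. By Lemma 8.1(b), each moment of $\bar\zeta_m$ is therefore bounded uniformly in $m$ and $T$. Two applications of (8.16) and Young's inequality give
$$U\le\frac\eta3e+C\sum_B\tau_B^*\zeta_B^2\le\frac{2\eta}3e+C\hat c\,\bar\zeta_{\hat m}^2.$$

Suppose that $\hat m\ge4m^*$. By minimality of $\hat m$, we have $\hat q>(\hat m/2)^2c(\hat m/2)\ge4q^*$. Hence $e\ge\hat q/4\ge\hat m^2\hat c/32$, and
$$C\hat c\,\bar\zeta_{\hat m}^2\le\frac\eta3e+C'\hat c\,\hat m^{-2}\bar\zeta_{\hat m}^4.$$
So in all cases the assertion holds with
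$$Z:=C\sum_{m\le2m^*}c(m)\bar\zeta_m^2+C\sum_mc(m)m^{-2}\bar\zeta_m^4.$$
By (8.15), $\|Z\|_{(2)}\lesssim c(m^*)$. □

### Proof of Theorem 4.2

Notation in this proof is local, and constants are absolute. Let $m:=\lfloor(W/5)^{1/3}\rfloor$, which we may assume to be large. Put $\nu:=m^3\le n^{1/3}$ and $\Omega:=\lceil\nu^{3/4}\rceil$.

*The prior.* Let $\omega_1,\dots,\omega_m$ be independent and uniform on $\{0,1\}$. Split $\{\nu+1,\dots,2\nu\}$ into consecutive groups $\mathcal G_1,\dots,\mathcal G_m$ of size $m^2$. Define the nondecreasing sequence
$$w_k:=\frac{k^2}{4\nu^2}\quad(1\le k\le\nu),\qquad w_k:=\frac14+\frac{j-\omega_j}{4m}\quad(k\in\mathcal G_j),\qquad w_k:=1\quad(k>2\nu).$$
Put $\sigma_k^2:=1/w_k-1$ and $b:=2E\sum_k(1-w_k)\le4\nu$. Note that
$$(1-w_k)^2+w_k^2\sigma_k^2=1-w_k. \tag{8.19}$$

Given $\omega$, let $\vartheta_k$, $k\le2\nu$, be independent $N(0,\sigma_k^2I_2)$ vectors. Let $\bar\vartheta_k$ be the projection of $\vartheta_k$ onto the centered disc of radius $m\sigma_k$. Gaussian tails give $E|\vartheta-\bar\vartheta|^2\lesssim1/\nu$. With $\varphi_k(x):=2^{1/2}(\cos2\pi kx,\sin2\pi kx)$, put
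$$q(x):=1+n^{-1/2}\sum_k\bar\vartheta_k\cdot\varphi_k(x).$$
Then $\sup|q-1|\le Cn^{-1/2}m\nu\ln\nu\le1/2$, and $E[(q(x)-1)^2\mid\omega]\lesssim\nu^2/n\le1/\nu$.

Let $Z$ have density proportional to $(\sin(x/4)/x)^4$. Let $f_0$ be the density of $U+Z/\Omega$, where $U$ is uniform on $[0,1]$ and independent of $Z$. Its characteristic function $h_0$ vanishes outside $[-\Omega,\Omega]$ and satisfies $|h_0(u)|\le2/|u|$. Moreover $\sum_{j\in\mathbb Z}f_0(x+j)=1$. With $Z'$ an independent copy of $Z$,
$$1\ge\|f_0\|^2=E(1-|Z-Z'|/\Omega)_+\ge1-C/\Omega.$$
Thus $f:=f_0q$ is a density bounded by 2. Its spectrum lies in $t\le5\nu$, so $nR_n^*(f)\le5\nu\le W$.

*The oracle's risk.* Take $\lambda(t):=1-w_k\mathbf 1\{k>2\Omega\}$ for $2k-2<t\le2k$. Then $\lambda f_0=f_0$ and
$$\int\lambda^2\le2\sum_k(1-w_k)^2+C\Omega^3/\nu^2.$$
Given $\omega$, the coordinates of $\bar\vartheta$ are centered and uncorrelated. Hence
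$$nE\big[\|(1-\lambda)f\|^2\mid\omega\big]\le2\sum_k\sigma_k^2\int\big(1-\lambda(2|k+v|)\big)^2|h_0(2\pi v)|^2dv.$$

Put $l:=\lceil|v|\rceil$. The integrand vanishes unless $l\le\Omega<k$. In that case
$$1-\lambda(2|k+v|)\le w_{k+l}\le w_{2k}\le16w_k,$$
so that $\sigma_k^2(w_{k+l}^2-w_k^2)\le17(w_{k+l}-w_k)$. The sum of these bounds over $k$ is at most $17l$, and $\int l\,|h_0(2\pi v)|^2dv\lesssim\ln\nu$. By (8.19),
$$nER_n^*(f)\le b+C\nu^{1/4}. \tag{8.20}$$

*The Bayes risk.* The posterior depends only on the observations modulo 1, which form a sample from $q$ on the circle. The prior is rotation invariant, so $E\operatorname{Var}(q(x)\mid X)$ does not depend on $x$. For any estimator it follows that
$$nE\|\check f-f\|^2\ge\|f_0\|^2\,E|\bar\vartheta-\check\vartheta|^2,\qquad\check\vartheta:=E(\bar\vartheta\mid X). \tag{8.21}$$

We use the van Trees inequality [8]. For a coordinate with a $N(0,\sigma^2)$ prior and Fisher information $\mathcal I$, it bounds the Bayes risk from below by $(E\mathcal I+\sigma^{-2})^{-1}$.

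For a coordinate of $\vartheta_k$ we have $\mathcal I=\int_0^1\psi^2/q$, where $\psi$ is the corresponding partial derivative of $\bar\vartheta_k\cdot\varphi_k$. Here $\int_0^1\psi^2\le1$ and $\psi^2\le2$. Further, $1/q\le1-(q-1)+2(q-1)^2$. Under $\vartheta\mapsto-\vartheta$ the function $\psi$ is unchanged and $q-1$ changes sign. Thus $E(\mathcal I\mid\omega)\le1+C/\nu$, and $\vartheta^\circ:=E(\vartheta\mid X,\omega)$ satisfies
$$E|\vartheta-\vartheta^\circ|^2\ge b-C.$$

Let $z_k:=n^{-1/2}\sum_i\varphi_k(X_i)$ and $\ell_k:=(1-w_k)z_k$. Since $|\varphi_k|^2\equiv2$, given $\vartheta$ the vector $z_k$ has mean $\bar\vartheta_k$, total variance at most 2, and $E(|z_k|^2\mid\vartheta)\ge2$. By (8.19), $E|\ell-\bar\vartheta|^2\le b$, and so $E|\ell-\vartheta|^2\le b+C$. Pythagoras' theorem gives first $E|\ell-\vartheta^\circ|^2\le C$ and then
$$E|\check\vartheta-\vartheta|^2\ge b-C+\tfrac12E|\check\vartheta-\ell|^2.$$

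Given $\vartheta$, the sample is independent of $\omega$. Conditioning on $(X,\vartheta)$, we get
$$E|\check\vartheta-\ell|^2\ge\frac1{16m^2}\sum_jE\Big[\operatorname{Var}(\omega_j\mid\vartheta)\sum_{k\in\mathcal G_j}|z_k|^2\Big]\ge\frac18\sum_jE\operatorname{Var}(\omega_j\mid\vartheta).$$
Let $p_0,p_1$ be the two possible densities of $(\vartheta_k)_{k\in\mathcal G_j}$. Their coordinate variances $\sigma^2,\sigma'^2\in[1,3]$ differ by $O(1/m)$. By the Cauchy–Schwarz inequality,
$$E\operatorname{Var}(\omega_j\mid\vartheta)=\frac12\int\frac{p_0p_1}{p_0+p_1}\ge\frac14\Big(\int\sqrt{p_0p_1}\Big)^2=\frac14\Big(\frac{2\sigma\sigma'}{\sigma^2+\sigma'^2}\Big)^{2m^2}\ge c.$$

Hence $E|\check\vartheta-\vartheta|^2\ge b+cm-C$. The same bound holds with $\bar\vartheta$ in place of $\vartheta$, because $E|\vartheta-\bar\vartheta|^2\lesssim1/\nu$. By (8.20) and (8.21), the prior average of $n[E\|\check f-f\|^2-R_n^*(f)]$ is at least $c\nu^{1/3}-C\nu^{1/4}$. □

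### Proof of Corollary 5.1

In the first two classes $\|f\|^2\le Q$, so by Theorem 4.1 it is enough to bound $R^*$.

On $\mathcal S(\alpha,Q)$, the filter $(1-|u/U|^\alpha)_+$ has risk at most
$$QU^{-2\alpha}+\frac{2\alpha^2U}{\pi n(\alpha+1)(2\alpha+1)}.$$
The minimum over $U$ equals $P(\alpha,Q)n^{-2\alpha/(2\alpha+1)}$.

On $\mathcal A(r,\gamma,Q)$, the filter $\mathbf 1\{|u|\le U\}$ with $U=(\ln(n)/(2\gamma))^{1/r}$ has risk at most $(U/\pi+Q)/n$. If $h$ vanishes outside $[-U,U]$, the filter $\mathbf 1\{|u|\le U\}$ has risk at most $U/(\pi n)$. □

### Proof of Theorem 6.1

We omit the argument $B$. Put $Q:=\Theta/n+3|G_n|+|H_n|$. By (8.1), $Q$ bounds both $|Y-M|$ and $|\langle\xi,y\rangle-L|$. By Lemma 8.1,
$$\|Q\|_{(p)}\lesssim L^{1/2}+\|\theta\|_4\le L^{1/2}+L^{1/4}\Theta^{1/2}.$$
Let $\hat w:=L/\max(Y,L)$, $\hat\lambda:=1-\hat w$ and $w:=L/M=1-\mu$. On $F$, inequality (8.3) holds for $\bar\theta$ with $\hat\tau=1$. Fix a large constant $A=A(d)\ge2$.

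*Case $\Theta\le A\varepsilon L$.* On $F$ we have $\hat\lambda\le(\Theta+Q)/L$, and so
$$\|\hat\lambda y-\theta\|^2-\Theta=\hat\lambda(Y-L-2\Theta-2G_n)\le\hat\lambda(2Q-\Theta)\le3Q^2/L.$$
By (8.3) and the Cauchy–Schwarz inequality, the risk is at most
$$\Theta+C(1+\Theta L^{-1/2})\Pr(F)^{1/2}\le L\mu+C\Theta^2/L+C\Pr(F)^{1/2}.$$
In this case $\Theta/L\lesssim\min(\mu,\varepsilon)$, which gives the assertion.

*Case $\Theta>A\varepsilon L$.* Now $\mu\ge\varepsilon/2$, so it suffices to bound the risk by $L\mu+CL\varepsilon^2$.

Outside $F$ we have $\Theta\le2Q$ and $\hat\lambda\le\varepsilon$. Chebyshev's inequality therefore gives $\Pr(F)\ge1/2$ if $A$ is large. Also, outside $F$,
$$\Theta-\|\hat\lambda y-\theta\|^2\le2\varepsilon(\Theta+|G_n|)\le12\varepsilon Q^2/\Theta.$$
The right side has mean at most $C\varepsilon L^{1/2}\le CL\varepsilon^2$.

Since $\hat w$ minimizes $v^2Y-2vL$ over $v\in[0,1]$,
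$$\|\hat\lambda y-\theta\|^2\le\|\mu y-\theta\|^2+2|\hat w-w|Q.$$
From $M\le2Y+2\|\xi\|^2+L$ we get $|\hat w-w|\le(w/M)(3+2\|\xi\|^2/L)Q$. Put $x:=|w\theta|_B$. Then Lemma 8.1(b) gives
$$E|\hat w-w|Q+E(\hat w-w)^2\Theta\lesssim1+x^2.$$
By (8.3), the risk is at most
$$L\mu+CL\varepsilon^2+C_2x^2-E\mathbf 1_F\big(|r_B|_B^4+\|r_B-\hat wy\|^2\big).$$

Since $x^2\le w^2\Theta L^{-1/2}\le L^{1/2}$, we are done if $L$ is bounded. Otherwise use (8.18) with $w$ in place of $w^*$. Square it, multiply by $\mathbf 1_F$ and take expectations:
$$x^2\lesssim1+E\mathbf 1_F|r_B|_B^2+L^{-1/2}\big(E\mathbf 1_F\|r_B-\hat wy\|^2+x^2\big).$$
For $L$ larger than a constant depending on $d$, this implies
$$C_2x^2\le C+E\mathbf 1_F\big(|r_B|_B^4+\|r_B-\hat wy\|^2\big).\qquad\square$$

## APPENDIX

### Proof of Lemma 8.1

(a) The first bound follows from $\sup|g_I|\le|I|^{1/2}\|g_I\|$.

Rubio de Francia's inequality [17] states that $\|(\sum_i|g_{J_i}|^2)^{1/2}\|_4\le C\|g\|_4$ for arbitrary disjoint frequency intervals $J_i$, with an absolute constant. Hence, for disjoint $J_i\subset I$,
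$$\sum_i\|g_{J_i}\|_4^4\le C\|g_I\|_4^4. \tag{A.1}$$
A monotone $\psi\ge0$ is the integral of the indicators of its level sets, which are intervals. So the second bound follows from (A.1) for a single interval and Minkowski's inequality.

(b) Let $L=|I|$. We have $E\|\xi_I\|^2\le L$. The formula for the fourth moment of a sum gives
$$E\xi_I^4(x)\le3(K_I^2*f)^2(x)+16n^{-1}(K_I^4*f)(x).$$
Hence $E\|\xi_I\|_4^4\le3dL^2+16L^3/n\lesssim(\kappa L)^2$.

For independent centered Banach-valued summands with norms at most $\beta$, the Hoffmann-Jørgensen inequality ([12], Theorem 6.20) shows that their sum $S$ satisfies $(E\|S\|^p)^{1/p}\le C_p(E\|S\|+\beta)$. Apply it in $L_2$ with $\beta=2(L/n)^{1/2}$, and in $L_4$ with $\beta=2L^{3/4}n^{-1/2}\le2(\kappa L)^{1/2}$.

(c) We may assume that $p>4$. Let $J\subset I$. Since $|K_J(x)|\le\min(|J|,1/|x|)$, we have $\|K_J\|_{4/3}\lesssim|J|^{1/4}\le N^{1/2}$. Thus $\sup|f_J|\lesssim N^{1/2}\|f_J\|_4$. Also $Ef_J^2(X_1)\le\|f\|\,\|f_J\|_4^2$. Bernstein's inequality gives
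$$\|G_N(J)\|_{(p)}\lesssim N^{1/2}\|f_J\|_4.$$

For a bounded, symmetric and completely degenerate kernel $\bar K$, the moment inequality of Giné, Latała and Zinn ([9], Section 3), combined with decoupling [5], gives
$$\Big\|\sum_{i\ne j\le N}\bar K(X_i,X_j)\Big\|_{(p)}\le C_p\Big[N\big(E\bar K^2\big)^{1/2}+N^{1/2}\sup_x\big(E\bar K^2(x,X_1)\big)^{1/2}+\sup|\bar K|\Big].$$
For $\bar K=\bar K_J$ we have
$$E\bar K^2\le d|J|,\qquad E\bar K^2(x,X_1)\le4\|f\|\,\|K_J\|_4^2\lesssim|J|^{3/2},\qquad|\bar K|\le4|J|.$$
Since $|J|\le N^2$, it follows that $\|H_N(J)\|_{(p)}\lesssim|J|^{1/2}$.

Let $\gamma(J)$ be $|J|^2$ plus the supremum of $N^2\sum_i\|f_{J_i}\|_4^4$ over finite partitions of $J$ into intervals. The function $\gamma$ is superadditive, and we have shown that
$$E|G_N(J)|^p+E|H_N(J)|^p\lesssim\gamma(J)^{p/4}.$$
By (A.1), $\gamma(I)\lesssim|I|^2+N^2\|f_I\|_4^4$.

We now use Móricz's maximal inequality ([14], Theorem 1). It states that if the $p$th moments of all consecutive sums of a finite sequence are bounded by a power $\alpha>1$ of a superadditive function, then the maximal partial sum obeys the same bound up to a factor $C(p,\alpha)$. Apply it with $\alpha=p/4$ on nested finite grids in $I$. Since $G_N$ and $H_N$ are continuous in the endpoints of the interval, passing to the limit proves (c). □
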